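\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dtv}{d_{TV}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\\}

\begin{document}
\title{Sharp total variation bounds in the mean-field limit of balanced non-linear Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\let\thefootnote\relax
\footnotetext{\emph{AMS subject classification.} {\tt 60G55} (Primary), {\tt 60F05, 60K35} (Secondary).}
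\footnotetext{\emph{Keywords and phrases.} Hawkes process; Cox process; conditional propagation of chaos; total variation}}

\begin{abstract}
\noindent
Consider a non-linear Hawkes network of $N$ neurons, each excitatory or inhibitory with probability $\frac12$, with interactions of size $N^{-1/2}$. Pfaffelhuber, Rotter and Stiefel proved that a fixed number $n$ of spike trains converges weakly to a system of Cox processes. We prove convergence in total variation, with $n$ growing. For smooth positive transfer functions the distance is $O(n/N)$, and we give a matching lower bound when the kernel does not vanish at zero. If the types of the $n$ neurons are observed as well, the optimal bound is $n^{3/4}N^{-1/2}$. Without smoothness or positivity, and under weaker hypotheses than in the original theorem, convergence holds for $n\le N^{2/3-\varepsilon}$, types included.
\end{abstract}

\section{Introduction}
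Hawkes processes \cite{Hawkes} are point processes whose rates depend on their own past. Their non-linear version can express inhibition and is a common model for spiking neurons. With interactions of size $1/N$, the neurons of a large network become independent \cite{DFH}. If excitation and inhibition cancel, interactions of size $N^{-1/2}$ are possible, and a random input common to all neurons survives in the limit. This was shown in \cite{ELL} for weights that are redrawn at every spike, and by Pfaffelhuber, Rotter and Stiefel \cite[Theorem~2]{PRS} for neurons of fixed type and general kernels.

The latter theorem gives weak convergence of a fixed number of spike trains. Later work provides rates for the input or the potentials in Markovian models \cite{Erny,ELL2,BL,BBE}. In the present paper we ask how many spike trains can be recorded before any statistical test can tell the network from its limit.

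Theorem~\ref{T1} strengthens \cite[Theorem~2]{PRS} without additional hypotheses: $N^{2/3-\varepsilon}$ spike trains can be coupled so as to agree exactly with their limits. Theorem~\ref{T2}, our main result, shows for smooth positive transfer functions that the total variation distance has the exact order $n/N$. Thus the rate known from classical mean-field systems \cite{Lacker} persists, although the interactions are larger by a factor $\sqrt N$. By Theorem~\ref{T3}, this relies on the types being unobserved. Once they are revealed, the threshold drops from $N$ to $N^{2/3}$. Earlier work is discussed in Remark~\ref{rem:prev}, and the cases left open in Remark~\ref{rem:open}.

\section{Model and main results}
Fix $T>0$, a kernel $\varphi\in\mathcal C^1([0,\infty))$ and a transfer function $h\ge0$. Put $\sigma=\sqrt h$ and $\theta=N^{-1/2}$. For a c\`adl\`ag path $J$ with $J_{0-}=0$, write
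\begin{equation}\label{eq:star}
(\varphi\star J)_t=\int_{[0,t)}\varphi(t-u)\,dJ_u=\varphi(0)J_{t-}+\int_0^t\varphi'(t-u)J_u\,du .
\end{equation}

\begin{definition}[Balanced network and its limit]
Let the labels $U_1,\dots,U_N$ be iid and uniform on $\{-1,1\}$. Given the labels, the counting processes $Z^{N,1},\dots,Z^{N,N}$ have no common jumps and all have intensity $h(I^N_t)$, where
\[
I^N=\varphi\star J^N,\qquad J^N=\theta\sum_{j\le N}U_jZ^{N,j}.
\]
For $W\sim N(0,1)$ and an independent Brownian motion $B$, let $I$ solve
\begin{equation}\label{eq:lim}
I=\varphi\star J,\qquad dJ_t=Wh(I_t)\,dt+\sigma(I_t)\,dB_t,\qquad J_0=0 .
\end{equation}
Given $I$, let $\bar Z^1,\bar Z^2,\dots$ be independent Poisson processes with intensity $h(I_t)$.
\end{definition}

\begin{assumption}[General setting]\label{A}
$\sigma$ is locally Lipschitz and $h(x)\le C(1+|x|)$.
\end{assumption}

\begin{assumption}[Smooth setting]\label{B}
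$h$ is positive and bounded, and $\log h\in\mathcal C^4(\mathbb R)$ has bounded derivatives of orders $1$ to $4$.
\end{assumption}

\noindent
By \eqref{eq:star}, both systems are well posed under Assumption~\ref{A}. This assumption is weaker than that of \cite{PRS}, where $\sigma$ is bounded and Lipschitz. Assumption~\ref{B} covers the logistic function. It implies $h,\sigma\in\mathcal C^4_b$ and $1/h(x)\le Ce^{C|x|}$.

Let $P_{N,n}$ and $Q_n$ be the laws of $(Z^{N,i})_{i\le n}$ and $(\bar Z^i)_{i\le n}$ on $[0,T]$. Let $\hat P_{N,n}$ and $\hat Q_n$ be their joint laws with $(U_i)_{i\le n}$, where under $\hat Q_n$ the labels are independent of the spike trains. For laws with densities $p,q$, set $\dtv=\frac12\int|p-q|$ and $d_H^2=\int(\sqrt p-\sqrt q)^2$, so that $\dtv\le d_H$. Constants $c,C>0$ may depend on $h,\varphi,T$, but not on $n$ or $N$.

\section{Results on the mean-field model}
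The first result needs no smoothness. Its proof is in Section~\ref{ss:T1}.

\begin{theorem}[Exact coupling of many spike trains]\label{T1}
Let Assumption~\ref{A} hold, and let $n\le N^{2/3-\varepsilon}$ for some $\varepsilon>0$. The network and its limit can be coupled such that $(U_i)_{i\le n}$ is independent of $(I,\bar Z^1,\dots,\bar Z^n)$ and, as $N\to\infty$,
\[
\sup_{t\le T}|I^N_t-I_t|\to0\ \text{ in probability},\qquad
\PP\big(Z^{N,i}=\bar Z^i\text{ on }[0,T]\text{ for all }i\le n\big)\to1 .
\]
In particular, $\dtv(\hat P_{N,n},\hat Q_n)\to0$.
\end{theorem}

\noindent
The next two theorems are proved in Sections~\ref{ss:upper} and~\ref{ss:lower}.

\begin{theorem}[Sharp rate]\label{T2}
Let Assumption~\ref{B} hold.
\begin{enumerate}
\item For all $1\le n\le N$, \ $\dtv(P_{N,n},Q_n)\le C\,n/N$.
\item If $\varphi(0)\ne0$ and $h$ is not constant, there is $n_0$ such that
\[
\dtv(P_{N,n},Q_n)\ge c\,n/N\qquad\text{for all }n_0\le n\le N .
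\]
Hence the distance tends to zero if and only if $n=o(N)$.
\item If $\varphi(0)=0$ and $\rho<1$, then $\dtv(P_{N,n},Q_n)\le C_\rho\,n^{5/6}/N$ for all $n\le\rho N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharp rate with observed labels]\label{T3}
Let Assumption~\ref{B} hold and put $\delta_{N,n}=1\wedge n^{3/4}N^{-1/2}$. Then $\dtv(\hat P_{N,n},\hat Q_n)\le C\delta_{N,n}$. If $\varphi(0)\neq0$ and $h$ is not constant, then for $n_0\le n\le N$ this distance is at least $c\,\delta_{N,n}^3$, and at least $c\,\delta_{N,n}$ if $h$ is monotone.
\end{theorem}

\noindent
So the exponent $2/3$ in Theorem~\ref{T1} is optimal. For convergence without a rate, $h$ need not be bounded, which admits for example $h(x)=\log(1+e^x)$.

\begin{corollary}\label{cor}
If $h\in\mathcal C^4(\mathbb R)$ and $0<h(x)\le C(1+|x|)$, then $\dtv(P_{N,n},Q_n)\to0$ whenever $n=o(N)$.
\end{corollary}

\begin{remark}[Connections to previous work]\label{rem:prev}\mbox{}\\
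{\bf Limit theorems and rates.} For fixed $n$, Theorem~\ref{T1} contains the convergence in \cite[Theorem~2]{PRS}. The closest quantitative result is that of Erny \cite{Erny}. For a Markovian model with $\mathcal C^4$ coefficients and general centred labels, it gives the rate $\ln N/\sqrt N$ for smooth functions of finitely many values of the input. For redrawn weights, \cite{ELL} gives a weak rate, \cite{ELL2} a strong rate, and \cite{BL} the Wasserstein rate $N^{-1/2}$. The transfer function $x^+$ is treated in \cite{BBE}. We know of no earlier bound in total variation in this scaling, and of no lower bound. Lacker's rate $n/N$ \cite{Lacker} concerns diffusions with interactions of size $1/N$ and an independent limit.\\
{\bf Methods.} Proposition~\ref{p:lind} is a Lindeberg--Trotter argument, as used in \cite{ELL,Erny}. Removing a perturbation by a feedback drift and paying for it by Girsanov's theorem is the idea of generalized couplings \cite{Hairer,KS}. The inequality in Lemma~\ref{l:hell}.3 is Enflo's \cite{Enflo}, and such inequalities are applied to the Hellinger distance in communication complexity \cite{Jayram}. Coupling with a Brownian motion window by window, as in Section~\ref{ss:T1}, follows \cite{ELL2,BL}.
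\end{remark}

\begin{remark}[Role of smoothness, and open cases]\label{rem:open}
The rate $n/N$ does not hold uniformly over Lipschitz transfer functions. Take $\varphi\equiv1$ and $h(x)=1+\theta\sin^2(\pi x/\theta)$. Since $I^N\in\theta\mathbb Z$, the process $Z^{N,1}$ is Poisson with unit rate. It\^o's formula for $\theta^2\cos(2\pi I/\theta)$ gives $\E\int_0^T\sin^2(\pi I_t/\theta)dt\to T/2$. Comparing the probabilities of no spike yields $\dtv(P_{N,1},Q_1)\ge cN^{-1/2}$.

We do not know whether $n=o(N)$ suffices for convergence under Assumption~\ref{A} alone. For $\varphi(0)=0$, we do not claim that the exponent $5/6$ is optimal, and the case $n=N$ remains open.
\end{remark}

\section{Implications for neuroscience}
A common way to describe a recording is to treat the neurons as independent given a latent rate. This ignores that the recorded spikes feed back into that rate. In the present model, with smooth positive $h$, the omission cannot be detected from one recording of fixed length as long as a vanishing fraction of the network is recorded. With instantaneous synapses ($\varphi(0)\ne0$) it becomes detectable at a positive fraction. The statistic in Section~\ref{ss:lower} shows how: the population rate moves in the same direction after different spikes of one neuron, because that neuron keeps its type. If the types are known, of the order of $N^{2/3}$ neurons already carry a trace of the feedback. These statements concern the complete graph. On random graphs the critical case raises other difficulties; see \cite{Stiefel}.

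\section{Proofs}
After some preliminaries, we introduce a family of systems interpolating between the network and its limit. We then prove Theorems~\ref{T2} and~\ref{T3}. The proof of Theorem~\ref{T1} is independent of these and comes last.

\subsection{Preliminaries}\label{ss:prelim}
We write $\|\cdot\|_m$ for the norm of $L^m(\PP)$, $m\ge2$, and $|\cdot|_m$ for norms in the time variable. For a martingale $X$ with $X_0=0$ and a deterministic function $f$,
\begin{align}
\big\||X|_\infty\big\|_m&\le C_m\big(\|\langle X\rangle_T^{1/2}\|_m+\big\||\Delta X|_\infty\big\|_m\big),\label{eq:ros}\\
\Big\|\Big|\int_{[0,\cdot]}f(\cdot-u)\,dX_u\Big|_2\Big\|_m&\le C_m|f|_2\,\|[X]_T^{1/2}\|_m .\label{eq:conv}
\end{align}
The first is the Burkholder--Rosenthal inequality. The second is the Burkholder--Davis--Gundy (BDG) inequality in the Hilbert space $L^2[0,T]$; see \cite{MR}.

\begin{lemma}[Hellinger distance]\label{l:hell}\mbox{}
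\begin{enumerate}
\item For laws $P,Q$, let $\|F\|_{(m)}=\|F\|_{L^m(P)}+\|F\|_{L^m(Q)}$. Then
\[
|\E_PF-\E_QF|\le d_H\|F\|_{(2)},\qquad |\E_PF-\E_QF|^2\le2\dtv\,d_H\|F\|_{(4)}^2 .
\]
\item If $s\mapsto p_s>0$ is absolutely continuous, then
$(\sqrt{p_T}-\sqrt{p_0})^2\le C\int_0^T(\dot p_s^2/p_s)\wedge|\dot p_s|\,ds$.
\item Let $P_x$, $x\in\{-1,1\}^n$, be laws with $d_H(P_x,P_y)\le\eta$ whenever $x,y$ differ in one coordinate. Then the average over $x$ of $d_H^2(P_x,P_{-x})$ is at most $n\eta^2$.
\item Let $\xi\sim N(0,v)$, $v>0$, be independent of $W$ and the labels. The laws of $M^{-1/2}\sum_{i\le M}U_i+\xi$ and $W+\xi$ are at Hellinger distance at most $C_v/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Use Cauchy--Schwarz with $|p-q|=|\sqrt p-\sqrt q|(\sqrt p+\sqrt q)$. For the second bound, apply this to $F^2$ in $(\int|F||p-q|)^2\le2\dtv\int F^2|p-q|$.

2. Let $A=\{s:|\dot p_s|>p_s\}$, $b=\int_A|\dot p|$ and $\tilde p_s=p_s+b-\int_{A\cap[0,s]}\dot p$. Then $p\le\tilde p\le p+2b$. Differentiating $\sqrt{\tilde p}$ gives $|\sqrt{p_T}-\sqrt{p_0}|\le2\sqrt{2b}+\int_{A^c}|\dot p|/\sqrt p$.

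3. Expand the square roots of the densities as $\sum_{A\subset\{1,\dots,n\}}f_A\prod_{j\in A}x_j$. The average in question is $4\sum_{|A|\text{ odd}}\|f_A\|^2$. This is at most $4\sum_A|A|\,\|f_A\|^2$, which is the sum over $j$ of the mean squared distance along edges in direction $j$.

4. Let $\zeta=y+it$. Both $\cosh(\zeta/\sqrt M)$ and $e^{\zeta^2/2M}$ have modulus at most $e^{y^2/2M}$, and they differ by at most $C|\zeta|^4M^{-2}e^{y^2/2M}$. Their $M$th powers therefore differ by at most $C|\zeta|^4M^{-1}e^{y^2/2}$. Laplace inversion along the line $y=x/(1+v)$ shows that the two densities satisfy
\[
|f_M(x)-f(x)|\le\frac CM\int|\zeta|^4e^{-xy+(1+v)y^2/2-vt^2/2}dt\le\frac{C_v}M(1+x^4)f(x).
\]
Now use $d_H^2\le\int(f_M-f)^2/f$.
\end{proof}

\noindent{\bf Localisation.}
Put $W_N=\theta\sum_{j\le N}U_j$. Under Assumption~\ref{A}, Doob's and Gronwall's inequalities bound $\E[|J^N|_\infty^2\mid U]$ by $Ce^{CW_N^2}$. So $|I^N|_\infty$ is tight. Let $\chi_R$ be smooth, compactly supported and equal to the identity on $[-R,R]$. Replacing $h$ by $h\circ\chi_R$ changes neither system before its input leaves $[-R,R]$. Hence Corollary~\ref{cor} follows from Theorem~\ref{T2}.1, and in Theorem~\ref{T1} we may assume that $\sigma$ is bounded and Lipschitz.

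\subsection{Reformulation by hybrid systems}\label{ss:hybrid}
Assumption~\ref{B} is in force until the end of Section~\ref{ss:lower}. Fix $\rho\in[\frac12,1)$ and $n\le N$. Put $\kappa=n^{1/2}$; if $\varphi(0)=0$, we also allow $\kappa=n^{1/3}$. Constants may depend on $\rho$.

A \emph{hybrid system} has $r\le3n$ \emph{recorded} neurons $Z^j$, with labels $U_j$ and deterministic amplitudes $a_j$ such that $\sum a_j^2\le3$. It also has $M\in[(1-\rho)N,N]$ \emph{hidden} neurons $Z'^i$ with labels $U_i'$, and a switching time $s\in[0,T]$. All labels are iid and uniform. All neurons have intensity $h(I_t)$, where now $I=\varphi\star J$ and
\[
J_t=\sum_{j\le r}a_jU_jZ^j_t+\theta\sum_{i\le M}U'_iZ'^i_{t\wedge s}+\int_s^{t\vee s}\big(\beta h(I_u)\,du+\alpha\sigma(I_u)\,dB_u\big),\qquad\alpha=\sqrt{M/N}.
\]
Here $\beta=\theta\sum_iU_i'$ or $\beta=\alpha W$, and $\cF_0$ contains $\beta$ and all labels. The \emph{output} is $(U_j,Z^j)_{j\le r}$. The \emph{spiking system} has $s=T$. The \emph{Gaussian system} has $s=0$ and $\beta=\alpha W$.

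The drift of $J$ is $h(I)$ times a subgaussian variable, and its martingale part has bounded jumps and bounded bracket. Hence
\begin{equation}\label{eq:mom}
\E e^{m|I|_\infty}\le C_m,\qquad\big\||1/\sigma(I)|_\infty\big\|_m\le C_m .
\end{equation}

The next lemma is the basic estimate. A kick of size $a$ can be absorbed by the Brownian motion within time $1/\kappa$, at an entropy cost of order $a^2\kappa$. Until then it is visible in the recorded neurons, at a cost of order $a^2n/\kappa$. Our choice of $\kappa$ balances the two.

\begin{lemma}[Smoothness in a kick]\label{l:kick}
Let $K=1_{[s,T]}$ or, if $s=0$, let $K$ be the sum of $U_jZ^j$ over at most two recorded neurons. Let $\E_a$ refer to the system in which $aK$ is added to $J$, and suppose that $\epsilon=a\kappa^{1/2}\in[-1,1]$. On the unperturbed system there are random variables
\[
\mathcal L^a=1+\epsilon H_1+\epsilon^2H_2+\epsilon^3H_3+\epsilon^4R^a\ge0,\qquad\|H_i\|_m+\|R^a\|_m\le C_m,
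\]
with $H_i$ not depending on $a$, such that
\[
\E_a[F]=\E[F\mathcal L^a]+\nu^a(F)
\]
for all bounded functions $F$ of the labels, $I_s$ and the output. Here $\nu^a$ is a positive measure of mass at most $C\epsilon^{24}$.
\end{lemma}

\begin{proof}
Call a family indexed by $a$ \emph{regular} for a norm if it has the form $\epsilon X_1+\epsilon^2X_2+\epsilon^3X_3+\epsilon^4X_4^a$, where the norms of the coefficients have moments bounded by constants $C_m$.

\step{1}{A damped perturbation.}
Given a path $S$, let $D_t=\int_{[0,t]}e^{-\kappa(t-u)}dS_u$ and $\Delta=\varphi\star D$. Then $dD=dS-\kappa D\,dt$ and $|D|_\infty+|\Delta|_\infty\le C|S|_\infty$. For almost all $t$ we have $\Delta_t=\int_{[0,t]}\psi(t-u)dS_u$, where $\psi=\varphi(0)e^{-\kappa\,\cdot}+\varphi'*e^{-\kappa\,\cdot}$. By the choice of $\kappa$,
\[
n|\psi|_2^2\le Cn\big(\varphi(0)^2\kappa^{-1}+\kappa^{-2}\big)\le C\kappa .
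\]
If $S=K'+\int\xi\,dB$ and $K'$ has total variation $\operatorname{Var}K'$, then \eqref{eq:conv} and Minkowski's inequality give
\begin{equation}\label{eq:lin}
\big\|\kappa|D|_2+\sqrt n\,|\Delta|_2\big\|_m\le C_m\kappa^{1/2}\big\|\operatorname{Var}K'+|\xi|_2\big\|_m .
\end{equation}
Let $S$ be the solution of
\[
S=aK+\int_0^\cdot\xi\,dB,\qquad\xi=\alpha1_{(s,T]}\big(\sigma(I+\Delta)-\sigma(I)\big).
\]
The Lipschitz constant of this equation does not depend on $\kappa$. Matching powers of $a$ gives linear equations for $S_i=1_{\{i=1\}}K+\int\xi_i\,dB$, $i\le3$. In these, $\xi_i$ is $\alpha1_{(s,T]}\sigma'(I)\Delta_i$ plus a polynomial in $\Delta_1,\dots,\Delta_{i-1}$ with bounded coefficients. By BDG and Gronwall, $|\xi_i|_\infty$ has bounded moments. By Taylor's formula, $\sum a^iS_i$ solves the equation up to an error $O(a^4)$. So Gronwall also gives $\||\xi-\sum a^i\xi_i|_\infty\|_m\le C_ma^4$. With \eqref{eq:lin}, we conclude that $\Delta$ is regular for $|\cdot|_\infty$, and that $\kappa D$ and $\sqrt n\Delta$ are regular for $|\cdot|_2$.

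\step{2}{The likelihood ratio.}
With $\chi_1$ from Section~\ref{ss:prelim}, put
\[
\gamma=\chi_1\big(\log h(I+\Delta)-\log h(I)\big),\qquad
v=1_{(s,T]}\,\frac{\kappa D+\beta h(I)(e^\gamma-1)}{\alpha\,\sigma(I)\,e^{\gamma/2}} .
\]
Taylor's formula in $\Delta$ and \eqref{eq:mom} show that $\gamma$ is regular for $|\cdot|_\infty$, and that $\sqrt n\gamma$ and $v$ are regular for $|\cdot|_2$. Let $\tilde Y=\sum_{j\le r}Z^j-r\int h(I)$ and
\[
\Lambda_t=\int_0^tv\,dB-\frac12\int_0^tv^2du+\int_0^t\gamma\,d\tilde Y-r\int_0^th(I)(e^\gamma-1-\gamma)\,du .
\]
By \eqref{eq:ros} and $r\le3n$, the variable $\Lambda_T$ is regular. Let $\varrho$ be the first time at which $|\log h(I+\Delta)-\log h(I)|>1$ or $\int_0^\cdot(v^2+n\gamma^2)\ge1$. Markov's inequality gives $\PP(\varrho\le T)\le C_m|\epsilon|^m$ for all $m$. Up to time $\varrho$, the process $e^{m\Lambda}$ is bounded by $C_m$ times an exponential local martingale. So $e^{\Lambda_{\varrho\wedge T}}$ has mean one and bounded moments. Since $|e^x-\sum_{i\le3}x^i/i!|\le x^4(1+e^x)$, the variable $\mathcal L^a=e^{\Lambda_T}1_{\{\varrho>T\}}$ has the stated expansion.

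\step{3}{Change of measure.}
Under $e^{\Lambda_{\varrho\wedge T}}\PP$, nothing changes up to time $s$. From then until $\varrho$, the process $B-\int v$ is a Brownian motion and the recorded neurons have intensity $h(I+\Delta)$. On $(s,\varrho]$,
\[
d(J+D)=\sum_{j\le r}a_jU_j\,dZ^j+a\,dK+\beta h(I+\Delta)\,dt+\alpha\sigma(I+\Delta)(dB-v\,dt).
\]
Thus $J+D$ follows the perturbed dynamics until $\varrho$. Continue it as a solution afterwards. Uniqueness in law gives $\E_a[F]\ge\E[F\mathcal L^a]$ for $F\ge0$. The missing mass is $\E[e^{\Lambda_\varrho};\varrho\le T]\le C\epsilon^{24}$.
\end{proof}

\begin{proposition}[Replacing the hidden neurons]\label{p:lind}
The outputs of the spiking and the Gaussian system with the same $r$, $(a_j)$ and $M$ are at Hellinger distance at most $C\kappa^2/N$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we take $\beta=\theta\sum U_i'$ and move $s$ from $T$ to $0$. Let $M_\pm$ be the number of hidden labels equal to $\pm1$.

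\step{1}{The derivative in $s$.}
Fix all labels. With respect to $r$ independent unit rate Poisson processes, the recorded trains have the density $p_s(z)=\E L(z,I^z)$. Here $I^z$ is the input when the recorded trains are forced to equal $z$, and
\[
L(z,I)=\prod_{t\in z}h(I_t)\,\exp\Big(r\int_0^T(1-h(I_t))\,dt\Big).
\]
Fix $z$; in this step only, constants may depend on $z$ and $N$. For a bounded function $g$, let $f_s(g)=\E L(z,I^g)$, where
\[
I^g_t=g(t)+\int_s^{t\vee s}\varphi(t-u)\big(\beta h(I^g_u)\,du+\alpha\sigma(I^g_u)\,dB_u\big).
\]
Put $\varphi_s=\varphi(\cdot-s)1_{(s,T]}$. As $h,\sigma\in\mathcal C_b^4$, the map $f_s$ is Lipschitz for $|\cdot|_\infty$, and $a\mapsto f_s(g+a\varphi_s)$ has three bounded derivatives, uniformly in $s$ and $g$. Let $g_s$ be the input generated by all of $z$ and by the hidden spikes up to time $s$. Then $p_s=\E f_s(g_s)$. Define $q_s(a)=\E[h(g_s(s))f_s(g_s+a\varphi_s)]$. We claim that $p_s$ is absolutely continuous in $s$, with
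\begin{equation}\label{eq:dp}
\dot p_s=\sum_\pm M_\pm\big(q_s(\pm\theta)-q_s(0)\big)-\beta q_s'(0)-\tfrac12\alpha^2q_s''(0).
\end{equation}

The systems with switching times $s$ and $s-\delta$ differ only in the unrecorded noise on $(s-\delta,s]$. Denote its increment by $\xi$ in the first system and by $\xi'$ in the second. The Lipschitz property gives $|p_s-p_{s-\delta}|=O(\sqrt\delta)$. Now suppose that $[s-\delta,s]$ contains no point of $z$, and concentrate the increment at time $s$. This changes the argument of $f_s$ by $O(\sqrt\delta)$ on the interval, where it enters only through the integral in $L$, and by $O(\delta^{3/2})$ afterwards; both bounds hold in mean. Hence, with $g=g_{s-\delta}$,
\[
p_s-p_{s-\delta}=\E\big[f_s(g+\xi\varphi_s)-f_s(g+\xi'\varphi_s)\big]+O(\delta^{3/2}).
\]
Given $g$, and up to errors $O(\delta^{3/2})$, the variable $\xi$ equals $\pm\theta$ with probability $M_\pm h(g(s))\delta$ and vanishes otherwise. To the same precision, the first three moments of $\xi'$ are $\beta h(g(s))\delta$, $\alpha^2h(g(s))\delta$ and $0$, the last one also in absolute value. Finally, $g=g_s$ with probability $1-O(\delta)$. So $p_s-p_{s-\delta}$ is $\delta$ times the right side of \eqref{eq:dp}, plus $O(\delta^{3/2})$. This proves the claim.

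\step{2}{Size of the derivative.}
Below, $\int$ denotes integration over the labels and $z$. The function $q_s(a)$ is the density of the recorded trains under the kick $a1_{[s,T]}$, weighted by $h(I_s)$. By Lemma~\ref{l:kick},
\[
q_s(a)=p_s\,\E[h(I_s)\mathcal L^a\mid\text{labels},z]+w^a,\qquad w^a\ge0,\quad\textstyle\int w^a\le C\epsilon^{24}.
\]
Letting $a\to0$ identifies $q_s'(0)$ and $q''_s(0)$ in terms of $H_1$ and $H_2$. Take $\epsilon=\theta\kappa^{1/2}\le N^{-1/4}$. Since $(M_+-M_-)\theta=\beta$ and $M\theta^2=\alpha^2$, the terms of first and second order in \eqref{eq:dp} cancel. What remains is $\dot p_s=x+y$, where $y=\sum_\pm M_\pm w^{\pm\theta}$ and
\[
x=p_s\,\E\Big[h(I_s)\Big(\frac{\beta\kappa^{3/2}}NH_3+\frac{\kappa^2}{N^2}\sum_\pm M_\pm R^{\pm\theta}\Big)\,\Big|\,\text{labels},z\Big].
\]
Therefore
\[
\int\frac{\dot p_s^2}{p_s}\wedge|\dot p_s|\le\int\Big(\frac{4x^2}{p_s}+2y\Big)\le\frac{C\kappa^4}{N^2}+CN\epsilon^{24}\le\frac{C\kappa^4}{N^2}.
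\]
By Lemma~\ref{l:hell}.2, the outputs for $s=T$ and $s=0$ are at distance at most $C\kappa^2/N$.

\step{3}{The random drift.}
Let $s=0$ and $\beta=\alpha b$. For fixed $b$, the system has density $e^{bX-b^2V/2}$ with respect to the one with $b=0$, where $X=\int_0^T\sigma(I)dB$ and $V=\int_0^Th(I)\le\bar V:=T\sup h$. Add an independent normal variable of variance $\bar V-V$ to $X$, and call the result $\bar X$. Then this density equals $\E[e^{b\bar X-b^2\bar V/2}\mid\cF_T]$; in particular $\bar X\sim N(0,\bar V)$ when $b=0$. So the Hellinger distance between two mixtures over $b$ is at most that between the corresponding laws of $b+\xi$, with $\xi\sim N(0,1/\bar V)$. By Lemma~\ref{l:hell}.4, replacing $b=M^{-1/2}\sum U_i'$ by $W$ costs at most $C/N$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems~\ref{T2} and~\ref{T3}}\label{ss:upper}
We show that for $n\le\rho N$,
\begin{equation}\label{eq:upper}
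d_H(P_{N,n},Q_n)\le C\,\frac{\kappa^2+\sqrt n\,\kappa}N,\qquad
d_H(\hat P_{N,n},\hat Q_n)\le C\,\frac{\kappa^2}N+C\sqrt{\frac{n\kappa}N}.
\end{equation}
Inserting $\kappa=n^{1/2}$ or $\kappa=n^{1/3}$ gives all upper bounds, since Theorem~\ref{T2}.1 and the upper bound in Theorem~\ref{T3} are trivial for $n>N/2$.

\step{1}{A cube of systems.}
Take $r=2n$ and $M=N-n$, and regard neurons $j$ and $n+j$ as twins. For $x\in\{-1,1\}^n$, put $(a_j,a_{n+j})=(\theta,0)$ if $x_j=1$, and $(0,\theta)$ otherwise. Let $\hat P_x$ be the law of the output of the Gaussian system, and $P_x$ the law of its spike trains alone.

For $x=\mathbf 1$, the first $n$ neurons of the spiking system have law $\hat P_{N,n}$. For $x=-\mathbf 1$, they have amplitude zero and are driven by $N$ other neurons. They then form a spiking system with $M=N$, whose Gaussian counterpart has law $\hat Q_n$. Applying Proposition~\ref{p:lind} three times,
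\[
d_H(P_{N,n},Q_n)\le d_H(P_{\mathbf 1},P_{-\mathbf 1})+C\kappa^2/N,
\]
and likewise with labels.

\step{2}{Edges.}
Let $x_j=1$, and let $P_0$ arise from $P_x$ by setting $a_j=0$. Apply Lemma~\ref{l:kick} to this system with $K=U_jZ^j$ and $\epsilon=\theta\kappa^{1/2}$. If $P=gP_0+\nu$ with $g,\nu\ge0$, then $d_H(P,P_0)\le\|g-1\|_{L^2(P_0)}+\nu(1)^{1/2}$. This gives $d_H(\hat P_x,\hat P_0)\le C\epsilon$.

Without labels, the kicks $a=\theta$ and $a=-\theta$ both lead to $P_x$, because $U_j$ is symmetric. We may thus use $\frac12(\mathcal L^\theta+\mathcal L^{-\theta})=1+O(\epsilon^2)$, and obtain $d_H(P_x,P_0)\le C\epsilon^2$. The same holds for the twin of $j$. So every edge of the cube has length at most $C\kappa/N$ without labels, and at most $C\sqrt{\kappa/N}$ with labels.

\step{3}{Diagonals.}
Exchanging the twins with $x_j=-1$ is a bijection of the output space. It maps $P_{\mathbf 1}$ to $P_x$ and $P_{-\mathbf 1}$ to $P_{-x}$. Hence all diagonals of the cube have the same length. By Lemma~\ref{l:hell}.3, this length is at most $\sqrt n$ times the bound for the edges, with or without labels. This proves \eqref{eq:upper}.\qed

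\subsection{Proof of the lower bounds in Theorems~\ref{T2} and~\ref{T3}}\label{ss:lower}
Let $\varphi(0)\ne0$ and let $h$ be non-constant. There is $t_1\in(0,T)$ with $\E[h'(I_{t_1})^2]>0$ for the solution of \eqref{eq:lim}. Indeed, otherwise $h(I)\equiv h(0)$ by continuity. Then $I_T$ would be a non-degenerate Gaussian variable, and $h$ would be constant.

We use Section~\ref{ss:hybrid} with $k$ in place of $n$, with $r=3k\le N/2$ and $\kappa=\sqrt k$. Put $\tau=1/\kappa$. Let $\ell>0$ be small, to be fixed below, and let $k$ be so large that $\tau\le\ell\wedge t_1$. Set $t_2=t_1+2\ell$ and $\mathcal I_i=(t_i,t_i+\ell]$. The first $2k$ neurons form $k$ pairs, and $Y$ counts the spikes of the remaining $k$. For $i=1,2$ and $j\le k$, define
\begin{gather*}
G_t=\tau^{1/2}\big(Y((t,t+\tau])-Y([t-\tau,t))\big),\qquad X^j=Z^{2j-1}-Z^{2j},\\
A_{ij}=\int_{\mathcal I_i}G_t\,dX^j_t,\qquad V_j=\tfrac12(U_{2j-1}-U_{2j}),\\
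\Gamma_i(a)=\tau^{-1/2}\int_{\mathcal I_i}h(I_t)\big(h(I_t+\varphi(0)a)-h(I_t-\varphi(0)a)\big)dt .
\end{gather*}
Each $X^j$ is a martingale, $A_{1j}$ is $\cF_{t_2}$-measurable, and $|\Gamma_i(a)|\le C|a|\tau^{-1/2}$. Our test statistic is $\Sigma=\sum_jA_{1j}A_{2j}$, which does not use the labels.

\begin{lemma}\label{l:stat}
Consider a spiking or Gaussian system with all $|a_j|\le\tau^{1/2}$ and with $a_{2j-1}=a_{2j}$ for $j\le k$. Put $\hat A_{ij}=A_{ij}-V_j\Gamma_i(a_{2j})$. For $\cF_{t_i}$-measurable $c_j$, and with constants not depending on $\ell$,
\[
\Big\|\sum_jc_j\hat A_{ij}\Big\|_m\le C_m\Big(\sum_j\|c_j\|_{4m}^2\Big)^{1/2},\qquad
\big\|\E[\hat A_{ij}\mid\cF_{t_i}]\big\|_2\le C\tau^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_t=h(I_{t+})$ and $\tilde Y=Y-k\int\lambda$. We have $dI_{t+}=\varphi(0)\,dJ_t+(\int_0^t\varphi'(t-u)dJ_u)\,dt$. By It\^o's formula, $d\lambda=b\,dt+d\tilde\lambda$ with $\sup_t\|b_t\|_m\le C_m$. The martingales $\tilde\lambda$ and $\tau\tilde Y$ have jumps of size at most $C\tau^{1/2}$, and their brackets grow at a bounded rate. Since $k\tau^{3/2}=\tau^{-1/2}$, we can write $G_t=G^-_t+\tau^{-1/2}(\lambda_t-\lambda_{t-})+G_t^+$, where
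\[
G^-_t=\tau^{1/2}\big(k\tau\lambda_{t-}-Y([t-\tau,t))\big),\qquad
G_t^+=\tau^{-1/2}\int_{(t,t+\tau]}\Big(\tau\,d\tilde Y_u+\Big(1-\frac{u-t}\tau\Big)d\lambda_u\Big).
\]
We integrate the three terms against $d\Xi=1_{\mathcal I_i}\sum c_j\,dX^j$. Write $|c|=(\sum\|c_j\|_{4m}^2)^{1/2}$. The intensities are bounded, so $\|[\Xi]_T^{1/2}\|_{2m}\le C_m|c|$.

The process $G^-$ is predictable, and $\|G^-_t\|_m\le C_m$ by \eqref{eq:ros}. It contributes a martingale increment, whose norm is at most $C_m|c|$ by BDG and Minkowski's inequality.

At a spike of neuron $l$, the process $\lambda$ jumps by $h(I_t+\varphi(0)a_lU_l)-h(I_t)=O(\tau^{1/2})$. So the second term contributes its compensator $\sum c_jV_j\Gamma_i(a_{2j})$ and a martingale increment of norm at most $C_m|c|$.

For $G^+$, exchange the order of integration; the $d\Xi$-integral is a finite sum. This gives $\tau^{-1/2}\int(\Xi^0_u\,\tau\,d\tilde Y_u+\Xi^1_u\,d\lambda_u)$, with the predictable processes
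\[
\Xi^l_u=\int_{[u-\tau,u)}\Big(1-\frac{u-t}\tau\Big)^ld\Xi_t,\qquad l=0,1 .
\]
By \eqref{eq:conv}, $\||\Xi^l|_2\|_{2m}\le C_m\tau^{1/2}|c|$. Also $|\Xi^l|_\infty\le C|\Xi|_\infty$. Now \eqref{eq:ros} bounds the martingale parts by $C_m|c|$, and Cauchy--Schwarz does the same for $\tau^{-1/2}\int\Xi^1b\,du$.

This last integral is the only part of $\hat A_{ij}$ with non-zero conditional mean. For a single pair, $|\Xi^1|_{4/3}\le\tau^{3/4}(Z_T^{2j-1}+Z^{2j}_T)$. H\"older's inequality against $|b|_4$ gives the second claim.
\end{proof}

\step{1}{One pair in the Gaussian system.}
Let $M=N-3k$. Give the first pair amplitude $a$ and all other recorded neurons amplitude $\theta$. Put $e(a)=\E_a[A_{11}A_{21}]$ and $\epsilon=a\kappa^{1/2}$. The function $e$ is even, as the labels are symmetric. Also $e(0)=0$, since for $a=0$ we may exchange the two trains of the pair after time $t_2$.

The variable $A_{i1}$ has bounded moments and vanishes unless the pair spikes in $\mathcal I_i$. By H\"older's inequality,
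\begin{equation}\label{eq:small}
\E|A_{11}F|\le C\ell^{0.9}\|F\|_{20},\qquad\E|A_{11}A_{21}F|\le C\ell^{1.8}\|F\|_{20}.
\end{equation}
Apply Lemma~\ref{l:kick} with $K=U_1Z^1+U_2Z^2$, and bound the $\nu^a$-term by Cauchy--Schwarz. With $e_2=\E_0[A_{11}A_{21}H_2]$, this gives
\begin{equation}\label{eq:tay}
e(a)=\epsilon^2e_2+O(\epsilon^4\ell^{1.8}+\epsilon^{12}).
\end{equation}

We find $e_2$ by evaluating $e$ at a much larger amplitude than $\theta$, namely at $a=\eta\tau^{1/2}$ with $\eta=\ell^{1/4}$. Then $\epsilon=\eta$. Let $\Psi=2\varphi(0)(hh')(I_{t_1})$. Since $\|I_t-I_{t_1}\|_m\le C_m\sqrt\ell$ on $\mathcal I_1\cup\mathcal I_2$, we have $\Gamma_i(a)=\eta\ell\Psi+O(\eta\ell^{3/2})$ in every $L^m$. Using Lemma~\ref{l:stat} twice, and \eqref{eq:small},
\begin{align*}
e(a)&=\E[A_{11}V_1\Gamma_2(a)]+O(\tau^{1/4})=\eta\ell\,\E[A_{11}V_1\Psi]+O(\eta\ell^{2.4}+\tau^{1/4})\\
&=\eta^2\ell^2\,\E[V_1^2\Psi^2]+O(\eta\ell^{2.4}+\tau^{1/4}).
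\end{align*}
Comparison with \eqref{eq:tay} yields
\[
e_2=\ell^2\big(\E[V_1^2\Psi^2]+O(\ell^{0.15})\big)+O(\ell^{-1/2}\tau^{1/4}).
\]

As $k\to\infty$ and $k/N\to0$, we have $\sum a_j^2\to0$ and $\alpha\to1$. By Gronwall's inequality, the input then converges in probability to the solution of \eqref{eq:lim}, which is independent of $V_1$. So $\E[V_1^2\Psi^2]\ge c$ by the choice of $t_1$. Fix $\ell$ small, then $k_0$ large, and assume from now on that
\[
k\ge k_0,\qquad N\ge k_0k,\qquad\text{and put}\quad\delta=k^{3/4}N^{-1/2}.
\]
Then $e_2\ge c$. At $a=\theta$ we have $\epsilon^2=\sqrt k/N$, which is small, so \eqref{eq:tay} gives $e(\theta)\ge c\sqrt k/N$. Hence $\E\Sigma=k\,e(\theta)\ge c\delta^2$ in the Gaussian system with all amplitudes equal to $\theta$.

\step{2}{Transfer to the network.}
Let $k'=\sum V_j^2$ and
\[
\Sigma'=\frac{1_{\{k'>0\}}}{k'}\Big(\sum_jV_jA_{1j}\Big)\Big(\sum_jV_jA_{2j}\Big).
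\]
Given the labels, the law of any of our systems is unchanged if neurons with equal $a_jU_j$ exchange their trains after time $t_2$. Thus $A_{1j}A_{2j}$ has conditional mean zero if $V_j=0$. If $V_jV_l\ne0$, it has the same conditional mean as $V_jA_{1j}V_lA_{2l}$. Therefore $\E\Sigma=\E\Sigma'$, both in the network and in the Gaussian system. Under $\hat Q_{3k}$ all amplitudes are zero, and both means vanish.

By Lemma~\ref{l:stat} and $|\Gamma_i(\theta)|\le C\delta/\sqrt k$, we have $\|\sum_jV_jA_{ij}\|_m\le C_m\sqrt k(1+\delta)$. The variable $k'$ is binomial, and $\Sigma=\sum_jA_{1j}\hat A_{2j}+\Gamma_2(\theta)\sum_jV_jA_{1j}$. As $\delta^2\le\sqrt k$, it follows that
\begin{equation}\label{eq:var}
\|\Sigma'\|_4\le C(1+\delta^2),\qquad\|\Sigma\|_4\le C\sqrt k .
\end{equation}
These bounds also hold under $\hat Q_{3k}$, where the $\Gamma$-terms are absent. By Proposition~\ref{p:lind} and Lemma~\ref{l:hell}.1, the means of $\Sigma'$ in the network and in the Gaussian system differ by at most
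\[
C\,\frac kN\,(1+\delta^2)=C\delta^2\big(k^{-1/2}+k/N\big).
\]
After enlarging $k_0$, we therefore have $\E\Sigma=\E\Sigma'\ge c\delta^2$ in the network.

\step{3}{Conclusion.}
Apply the second bound of Lemma~\ref{l:hell}.1 to $\Sigma/\sqrt k$, using \eqref{eq:upper} and \eqref{eq:var}. It gives
\[
c\,(k/N)^2\le\dtv(P_{N,3k},Q_{3k})\cdot k/N .
\]
The distance is non-decreasing in the number of neurons. So $k=\lfloor n/k_0\rfloor$ proves Theorem~\ref{T2}.2.

For Theorem~\ref{T3}, take $k=\lfloor(n\wedge N^{2/3})/k_0\rfloor$, so that $c\,\delta_{N,n}\le\delta\le1$. The same bound, applied to $\Sigma'$, gives $c\delta^4\le\dtv(\hat P_{N,3k},\hat Q_{3k})\,\delta$.

Finally let $h$ be monotone. Then $\Psi$ is bounded and of one sign, so $|\E[V_1^2\Psi]|\ge c$. We repeat Step~1 for the odd function $\tilde e(a)=\E_a[V_1A_{11}]$. Lemma~\ref{l:kick} gives $\tilde e(a)=\epsilon e_1+O(|\epsilon|^3\ell^{0.9}+\epsilon^{12})$ with $e_1=\E_0[V_1A_{11}H_1]$. Lemma~\ref{l:stat} gives
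\[
\tilde e(\eta\tau^{1/2})=\eta\ell\,\E[V_1^2\Psi]+O(\eta\ell^{3/2}+\tau^{1/4}).
\]
For suitable $\ell$ and $k_0$, it follows that $|e_1|\ge c$. Hence $F=k^{-1/2}\sum_jV_jA_{1j}$ satisfies $|\E F|\ge c\delta$ in the Gaussian system. As $\|F\|_4\le C$ and $k/N=\delta^2k^{-1/2}$, Proposition~\ref{p:lind} gives the same in the network, while $\E F=0$ under $\hat Q_{3k}$. Now Lemma~\ref{l:hell}.1 yields $c\delta^2\le\dtv(\hat P_{N,3k},\hat Q_{3k})\,\delta$.\qed

\subsection{Proof of Theorem~\ref{T1}}\label{ss:T1}
We may assume that $\sigma$ is bounded and Lipschitz, and that $n=\lfloor N^{2/3-\varepsilon}\rfloor$. Put $\kappa=\sqrt n$ and $\delta=N^{-1/3}$. Then
\[
\theta^2=\delta^3,\qquad n/N\le\delta,\qquad\kappa\delta\le N^{-\varepsilon/2}.
\]
Write $X\prec x$ if $\|X\|_m\le C_{m,\eta}N^\eta x$ for all $m$ and all $\eta>0$. This relation is preserved by maxima over polynomially many variables. All estimates are made on $[0,T+1]$.

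Generate the neurons by thinning independent Poisson measures $\pi^j$, and call those with $j>n$ hidden. Construct $W$ from the hidden labels and independent randomness such that $W_N-W\to0$ in probability.

\step{1}{A Brownian motion.}
Let $t_0=0$ and
\[
\sigma_k=\sigma(I^N_{t_k+}),\qquad\tau_k=\frac{\delta^2}{\sigma_k^2+\delta},\qquad t_{k+1}=t_k+\tau_k .
\]
Then $c\delta^2\le\tau_k\le\delta$ and $\sigma_k^2\tau_k\le\delta^2$. Let $\omega_k$ be the sum of the oscillations of $J^N$ and $I^N_{\cdot+}$ on the window $[t_k,t_{k+1}]$. There $h(I^N)\le2\sigma_k^2+C\omega_k^2$. Moreover $dI^N_{t+}=\varphi(0)dJ_t^N+b_t\,dt$ with $\sup_t\|b_t\|_m\le C_m$. So \eqref{eq:ros} and H\"older's inequality give $\|\omega_k\|_m\le C_m(\delta^{1-1/m}+\sqrt\delta\,\|\omega_k\|_m)$. Hence $\omega=\max_k\omega_k\prec\delta$.

Let $\cF_k$ contain the labels, $W$, and everything up to time $t_k$. Consider the hidden increment with frozen rate,
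\[
\xi_k=\theta\sum_{j>n}U_j\Big(\pi^j\big((t_k,t_{k+1}]\times[0,\sigma_k^2]\big)-\sigma_k^2\tau_k\Big).
\]
It is $\theta$ times a difference of two centred Poisson variables. By \cite{Rio}, a standardized sum of $l$ iid variables with finite fourth moment is within $O(l^{-1/2})$ of $N(0,1)$ in quadratic Wasserstein distance. Consequently, that distance between $\mathrm{Poisson}(\mu)$ and $N(\mu,\mu)$ is bounded uniformly in $\mu$. The variance missing from the first $n$ neurons costs at most $(n/N)\delta\le\theta$. We can therefore build a Brownian motion $B$ window by window, from $\cF_k$, the hidden measures and extra randomness, such that
\[
\E\big[(\xi_k-\sigma_k(B_{t_{k+1}}-B_{t_k}))^2\mid\cF_k\big]\le C\theta^2=C\delta\tau_k(\sigma_k^2+\delta).
\]

Let $\tilde\xi_k$ be the increment of the martingale $J^N-W_N\int h(I^N)$ over the window, and put $e_k=\tilde\xi_k-\sigma_k(B_{t_{k+1}}-B_{t_k})$. The martingale with increment $\tilde\xi_k-\xi_k$ has bracket rate at most $|h(I^N)-\sigma_k^2|+\delta h(I^N)\le C(\sigma_k\omega+\omega^2+\delta\sigma_k^2)$. Using Doob's inequality for $\E[\omega\mid\cF_k]$ and $\E[\omega^2\mid\cF_k]$, we find $\Omega\prec1$ with
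\begin{equation}\label{eq:ek}
\E[e_k\mid\cF_k]=0,\qquad\E[e_k^2\mid\cF_k]\le\Omega\,\delta\,\tau_k(\sigma_k+\delta),\qquad\max_k|e_k|\prec\delta .
\end{equation}

On $[t_k,t_{k+1})$, set $\bar\sigma=\sigma_k$ and $\bar I=I^N_{t_k+}$. Define
\[
\mathcal E_t=\sum_{t_{k+1}\le t}e_k,\qquad\hat J=\int_0^\cdot(W_N\bar\sigma^2dt+\bar\sigma\,dB)+\mathcal E,\qquad\bar A=\int_0^\cdot(\bar\sigma+\delta)\,dt .
\]
At grid points, $\hat J$ and $J^N$ differ only in their drifts. Hence $\zeta:=\omega+|\hat J-J^N|_\infty\prec\delta$.

Group the windows according to the value of $\lfloor\kappa\bar A_{t_k}\rfloor$, which is $\cF_k$-measurable. There are at most $C\kappa$ groups, and in each of them $\sum\tau_k(\sigma_k+\delta)\le C/\kappa$. Let $\Theta$ be the largest modulus of a partial sum of the $e_k$ within a group. By \eqref{eq:ros} and \eqref{eq:ek},
\begin{equation}\label{eq:E}
\Theta\prec\sqrt{\delta/\kappa},\qquad|\mathcal E_t-\mathcal E_u|\le C\Theta\big(1+\kappa(\bar A_t-\bar A_u)\big)\quad\text{for }u\le t .
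\end{equation}

\step{2}{A controlled diffusion.}
Let $\mathcal G$ be the filtration which reveals $B$ continuously and the spikes of a window at its end. Then $B$ is a $\mathcal G$-Brownian motion and $\hat J$ is adapted. Solve
\[
dJ'=W_Nh(I')\,dt+\sigma(I')(dB+\kappa D\,dt),\qquad I'=\varphi\star J',\qquad D=\hat J-J' .
\]
Then $dD=d\mathcal E+dS-\kappa D\,dA$, where
\[
A=\int_0^\cdot\sigma(I')\,dt,\qquad S=\int_0^\cdot W_N(\bar\sigma^2-h(I'))\,dt+\int_0^\cdot(\bar\sigma-\sigma(I'))\,dB .
\]
Let $\varrho$ be the first time with $|\bar I-I'|>1/\kappa$. For $u\le t\le\varrho$ we have $\kappa(\bar A_t-\bar A_u)\le\kappa(A_t-A_u)+C$. By \eqref{eq:E}, the integral
\[
\int_{[0,t]}e^{-\kappa(A_t-A_u)}d\mathcal E_u=e^{-\kappa A_t}\mathcal E_t+\int_0^t(\mathcal E_t-\mathcal E_u)\,\kappa e^{-\kappa(A_t-A_u)}dA_u
\]
then has modulus at most $C\Theta$. The same identity for $S$ gives $|D_t|\le C\Theta+2\sup_{u\le t}|S_u|$ for $t\le\varrho$. Moreover $|\bar I_t-I'_t|\le C(\zeta+\sup_{u\le t}|D_u|)$ by \eqref{eq:star}. Doob's and Gronwall's inequalities yield
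\[
\E\Big[\sup_{t\le\varrho}D_t^2\,\Big|\,\cF_0\Big]\le Ce^{CW_N^2}\,\E[\Theta^2+\zeta^2\mid\cF_0].
\]
Now $\kappa^2(\Theta^2+\zeta^2)\prec N^{-\varepsilon/2}$, and $W_N$ is tight. So $\varrho$ is not reached, with probability tending to one, and
\begin{equation}\label{eq:cost}
\kappa|D|_\infty+\sqrt n\,|I^N-I'|_\infty\to0\quad\text{in probability}.
\end{equation}

\step{3}{Two changes of measure.}
Suppose two laws differ only in the intensities $\lambda_j,\lambda_j'$ of some point processes, or only in a drift $v$ of a Brownian motion. Define the cost as $\sum_j\int(\sqrt{\lambda_j}-\sqrt{\lambda_j'})^2$ or $\int v^2$, respectively. Then for $\eta>0$,
\begin{equation}\label{eq:tv}
\dtv\le C\sqrt\eta+\PP(\text{cost}\ge\eta).
\end{equation}
To see this, stop when the cost reaches $\eta$. By Girsanov's theorem, both stopped laws have relative entropy at most $C\eta$ with respect to the law with the averaged intensities or drift. Now apply Pinsker's inequality.

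First change the intensity of neurons $1,\dots,n$ from $h(I^N)$ to $h(I')$, keeping the rest of the construction. For this step we reveal $B$ and the hidden measures of a window at its beginning. Next, in the filtration $\mathcal G$, change the drift of $B$ so that $B'=B+\int v$ becomes a Brownian motion, where $v=\kappa D+(W_N-W)\sigma(I')$. By \eqref{eq:cost} and \eqref{eq:tv}, each change moves the law by $o(1)$ in total variation.

Under the final law, $dJ'=Wh(I')dt+\sigma(I')dB'$, so $I'$ solves \eqref{eq:lim}. In each window, the first $n$ neurons are independent Poisson processes with intensity $h(I')$, and later increments of $B'$ are independent of them. As $W$ is independent of $(U_i)_{i\le n}$, the triple $((U_i)_{i\le n},I',(Z^{N,i})_{i\le n})$ has the limit law, with independent labels. A maximal coupling, conditionally on $(U_i)_{i\le n}$, together with \eqref{eq:cost} completes the proof.\qed

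\end{document}
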